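\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\renewcommand{\a}{\alpha}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp conditions for linear stochastic equations]{Necessary and sufficient conditions for linear stochastic equations in the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the minimal solution of $X\stackrel d=\sum_i A_iX_i+B$, where the coefficients are nonnegative and $W=\sum_iA_i^\a$ has mean one for some $\a<1$. In the critical case $\E[\sum_iA_i^\a\log A_i]=0$, Buraczewski and Kolesko proved that $\P[R>t]\sim C_+t^{-\a}$ with $C_+>0$, assuming several additional power moments. We replace these by two logarithmic conditions and show that each of them is necessary in the presence of the other. If the associated random walk has finite variance, they read $\E[W(\log^+W)^2]<\infty$ and $\E[B^\a\log^+B]<\infty$. The same theorem covers infinite variance, the maximum recursion, and the case $\E[\sum_iA_i^\a\log A_i]>0$. In the critical case with finite variance, under the condition on $W$, we also prove that a solution exists if and only if $\E[B^\a]<\infty$, and we find the tail of $R$ for every such $B$.
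\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find the exact hypotheses under which a linear stochastic equation has a solution with a power tail. The model for such results is the theorem of Kesten \cite{Kesten} and Goldie \cite{Goldie} on the equation $X\stackrel d=AX+B$ with nonnegative coefficients. If $\log A$ is nonarithmetic, $\E[A^\a]=1$, $\E[A^\a\log^+A]<\infty$ and $0<\E[B^\a]<\infty$, then $t^\a\P[X>t]$ has a finite positive limit.

\medskip

We look for conditions of the same precision for the branching equation
\begin{equation}\label{eq:sum}
X\stackrel d=\sum_{i=1}^NA_iX_i+B .
\end{equation}
Here $N\in\{0,1,\dots,\infty\}$, the $A_i$ are positive for $i\le N$ and zero for $i>N$, $B\ge0$ and $\P[B>0]>0$. These variables may depend on each other in any way. The $X_i$ are independent copies of $X\ge0$, independent of the coefficients.

Attach independent copies $(B(v),A_1(v),A_2(v),\dots)$ of the coefficients to the vertices of the tree $\T=\bigcup_{n\ge0}\N^n$. Put $L(\emptyset)=1$, $L(vi)=L(v)A_i(v)$ and
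\[
R=\sum_{v\in\T}L(v)B(v),\qquad M=\sup_{v\in\T}L(v)B(v).
\]
Alsmeyer and Meiners \cite[Theorem 3.1]{AM} showed that \eqref{eq:sum} has a solution if and only if $R<\infty$ a.s., in which case $R$ is the stochastically smallest one. The variable $M$ plays the same role for the equation $X\stackrel d=B\vee\sup_iA_iX_i$. For $B=1$, $-\log M$ is the global minimum of a branching random walk.

Both variables are governed by the function $m(s)=\E[\sum_{i=1}^NA_i^s]$. We assume throughout that
\begin{equation}\label{as:m}
m(\a)=1\quad\text{for some }\a>0,
\end{equation}
and we write $m'(\a)=\E[\sum_{i=1}^NA_i^\a\log A_i]$ when this expectation is defined. For $m'(\a)>0$, power tails of $R$ and $M$ were obtained by Jelenkovi\'c and Olvera-Cravioto \cite{JO1,JO2}; see also \cite{BDZ} for positivity of the constant and \cite{CRM} for the global minimum. When $\a<1$, the hypotheses in \cite{JO1,JO2} include $\E[(\sum_iA_i^{\a/(1+\eps)})^{1+\eps}]<\infty$ for some $\eps>0$. The critical case $m'(\a)=0$ was treated by Buraczewski and Kolesko, whose theorem is our starting point.

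\begin{lemma}[\cite{BK}]\label{lem:BK}
Suppose that $\a<1$, $m(\a)=1$, $m'(\a)=0$, $\E N>1$, some $\log A_j$ is nonarithmetic on $\{N\ge j\}$, and for some $0<\delta<1-\a$
\begin{equation}\label{as:BK}
\E\Big[N^{1+\delta}+B^{\a+\delta}+\sum_{i=1}^N\big(A_i^{-\delta}+A_i^{\a+\delta}\big)\Big]<\infty .
\end{equation}
Then $R<\infty$ a.s.\ and $t^\a\P[R>t]$ has a finite positive limit.
\end{lemma}

Ma\'slanka \cite{Mas} proved the analogue for $M$, again under \eqref{as:BK}. The weakest hypotheses we know of are those of Madaule \cite{Mad}, who treated $M$ for $B=1$. He assumed finite variance of the random walk defined below, together with the logarithmic moment conditions of A\"id\'ekon \cite{Aid}. By a theorem of Chen \cite{Chen}, those are the exact conditions for the derivative martingale to have a nontrivial limit. Concerning existence, A\"id\'ekon, Hu and Shi \cite{AHS} studied the supremum of the sums of $L(v)B(v)$ along rays, which lies between $M$ and $R$. In the critical case with finite variance they showed that it is finite if the tail index of $B$ exceeds $\a$, and infinite on survival if the index is below $\a$; see also \cite{SB} for related work.

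\medskip

To state our results, put $V_i=-\a\log A_i$ and define $W$ and the law of $Y$ by
\[
W=\sum_{i=1}^NA_i^\a,\qquad \E[f(Y)]=\E\Big[\sum_{i=1}^NA_i^\a f(V_i)\Big].
\]
Thus $\E W=1$ and $\E Y=-\a m'(\a)$. Let $S_n$ be the random walk with step $Y$ and $S_0=0$. Let $\tau=\inf\{n:S_n<0\}$ and
\[
U(x)=\sum_{n\ge0}\P[S_n\le x,\ n<\tau].
\]
This is the renewal function of the weak ascending ladder heights. For the tail asymptotics we assume that
\begin{equation}\label{as:walk}
Y\text{ is nonarithmetic}\quad\text{and}\quad\liminf_{n\to\infty}S_n=-\infty\ \text{ a.s.}
\end{equation}
The second requirement follows from the first whenever $m'(\a)\ge0$. Our two conditions are
\begin{align}
&\E\big[W\,\log^+W\;U(\log^+W)\big]<\infty,\tag{W}\label{W}\\
&\E\big[B^\a\,U(\log^+B)\big]<\infty.\tag{B}\label{B}
\end{align}
In the whole paper \emph{$Z$ stands either for $R$, and then $\a<1$, or for $M$, and then $\a>0$ is arbitrary}. Our main result is the following.

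\begin{theorem}\label{thm:main}
Assume \eqref{as:m} and \eqref{as:walk}.
\begin{itemize}
\item[a)] If \eqref{B} holds, then $Z<\infty$ a.s.\ and the limit
\[
C_+=\lim_{t\to\infty}t^\a\P[Z>t]
\]
exists and is finite. It is positive if and only if \eqref{W} holds.
\item[b)] If \eqref{W} holds and \eqref{B} fails, then $t^\a\P[Z>t]\to\infty$.
\end{itemize}
\end{theorem}

So any two of the three statements \eqref{W}, \eqref{B} and ``$\P[Z>t]\sim C_+t^{-\a}$ with $0<C_+<\infty$'' imply the third. The conditions are easy to make explicit. In the main cases they are finiteness of the following expectations.
\[
\begin{array}{l|c|c}
 & \eqref{W} & \eqref{B}\\[2pt] \hline
\rule{0pt}{12pt}\E Y=0,\ \E Y^2<\infty & \E[W(\log^+W)^2] & \E[B^\a\log^+B]\\[3pt]
\E Y=0,\ \E(Y^-)^2<\infty,\ \P[Y>y]\asymp y^{-\beta} & \E[W(\log^+W)^\beta] & \E[B^\a(\log^+B)^{\beta-1}]\\[3pt]
\E Y<0 & \E[W\log^+W] & \E[B^\a]
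\end{array}
\]
Here $1<\beta<2$; see Remark \ref{rem:U}. Since always $U(x)\le C(1+x)$, the two moments in the first row are sufficient in every case. By H\"older's inequality, \eqref{as:BK} implies $\E[W^p]<\infty$ for some $p>1$. Hence Theorem \ref{thm:main} contains Lemma \ref{lem:BK} and the result of \cite{Mas}. For $B=1$ it shows that Madaule's condition $\E[W(\log^+W)^2]<\infty$ is necessary, and it removes his assumption of finite variance. The last row is the sharp form of the tail results of \cite{JO1,JO2} for $M$, and for $R$ when $\a<1$.

\medskip

We can say more under the usual hypotheses of the boundary case, namely
\begin{equation}\label{as:bdry}
\E Y=0,\qquad 0<\sigma^2:=\E Y^2<\infty,\qquad \E[W(\log^+W)^2]<\infty .
\end{equation}
Alsmeyer and Meiners \cite[Section 3]{AM} asked when $R$ is finite. Part b) of the next theorem gives the complete answer under \eqref{as:bdry}.

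\begin{theorem}\label{thm:exist}
Assume \eqref{as:m}.
\begin{itemize}
\item[a)] If $\P[Y\ne0]>0$ and $\E[B^\a]<\infty$, then $Z<\infty$ a.s.
\item[b)] Under \eqref{as:bdry}, equation \eqref{eq:sum} has a solution if and only if $\a<1$ and $\E[B^\a]<\infty$.
\end{itemize}
\end{theorem}

Under \eqref{as:bdry}, one range of laws of $B$ lies between Theorems \ref{thm:main} a) and \ref{thm:exist} b). There the tail has a slowly varying correction with an explicit constant.

\begin{theorem}\label{thm:heavy}
Assume \eqref{as:m} and \eqref{as:bdry}, with $Y$ nonarithmetic. If $\E[B^\a]<\infty$ and $\E[B^\a\log^+B]=\infty$, then
\[
\P[Z>t]\sim\frac{2\a}{\sigma^2}\,\E\big[B^\a\log^+(B\wedge t)\big]\;t^{-\a},\qquad t\to\infty .
\]
\end{theorem}

For example, let $\a<1$ and $\P[B>t]\sim t^{-\a}(\log t)^{-\beta}$. For $\beta\le1$ there is no solution. The order of $t^\a\P[R>t]$ is $(\log t)^{2-\beta}$ for $1<\beta<2$, it is $\log\log t$ for $\beta=2$, and it is $1$ for $\beta>2$. A similar transition for $N=1$ was found by Damek and Ko\l odziejek \cite{DK}.

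We do not treat tails for arithmetic $Y$, nor the rate of decay when $C_+=0$. We also do not classify the case in which \eqref{W} and \eqref{B} both fail. Remark \ref{rem:both} shows that the two failures can cancel.

\medskip

Several of our tools come from earlier work. The Poisson equation and the monotonicity of its nonlinear term go back to Durrett and Liggett \cite{DL}, and were adapted to $B\ne0$ in \cite{BK}. The first moment bound with a barrier is taken from \cite[Section 2]{BK}. Treating sums and maxima through one functional equation is an idea of Spitzmann, described in \cite[Section 1]{AM}. Our logarithmic estimates are analytic counterparts of the spine computations in \cite{Aid,Chen}.

We depart from \cite{BK} in two places. First, we split the right side of the Poisson equation into two nonnegative terms and apply to each the Green operator of the killed walk. This requires no cancellation between the terms, and integrability of the nonlinear one comes out as a conclusion. Second, we prove positivity by a truncation argument (Lemma \ref{lem:lower}) instead of analytic continuation, so that no exponential moments of $Y$ are needed.

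\medskip

The paper is organized as follows. Section \ref{sec:2} contains the upper bound and Theorem \ref{thm:exist} a). In Section \ref{sec:3} we derive the Poisson equation, prove that the limit exists, decide when it is positive, and show that \eqref{B} is necessary. Section \ref{sec:4} deals with finite variance and contains the proofs of Theorems \ref{thm:exist} b) and \ref{thm:heavy}. The letters $C$ and $c$ denote positive finite constants that may change from line to line.

\section{Finiteness of the solution and upper estimates}\label{sec:2}

In this section we assume \eqref{as:m} and $\P[Y\neq0]>0$. Hypothesis \eqref{as:walk} is used only where it is mentioned. Our goal is the following bound, which contains Theorem \ref{thm:exist} a).

\begin{prop}\label{prop:upper}
If $\E[B^\a]<\infty$, then $\P[Z>t]\le Ct^{-\a}\log t$ for $t\ge2$. If \eqref{B} holds, then $\P[Z>t]\le Ct^{-\a}$.
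\end{prop}

We begin with some facts about the walk; for the background see \cite[Chapters XI and XII]{Feller}. Put $H=-S_\tau$ on $\{\tau<\infty\}$, and let $U_-$ be the renewal measure of the possibly defective variable $H$. We write $U$ also for the measure with distribution function $U(x)$, and we put $U_-(x)=U_-([0,x])$. As renewal functions, $U$ and $U_-$ are finite and at least $1$ on $[0,\infty)$. Both satisfy
\begin{equation}\label{eq:subadd}
U([z,z+x])\le U(x),\qquad U(x+y)\le U(x)+U(y),\qquad U(x)\le U(1)(1+x)
\end{equation}
for $x,y\ge0$ and $z\in\R$. Under \eqref{as:walk}, $H$ is proper and nonarithmetic. We then put $\mu=\E H\in(0,\infty]$, with $1/\infty=0$. Integrating the identity $\P[H>z]=\int\P[Y<-z-w]\,U(dw)$ over $z\ge0$ gives
\begin{equation}\label{eq:mu}
\mu=\int_0^\infty\P[Y<-y]\,U(y)\,dy .
\end{equation}

For $x\ge a$ let $\tau_a=\inf\{n:x+S_n<a\}$. For Borel $f\ge0$ define
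\[
\cU_af(x)=\E\Big[\sum_{n<\tau_a}f(x+S_n)\Big],\qquad \cP_af(x)=\E\big[f(x+S_{\tau_a});\,\tau_a<\infty\big].
\]
Cutting the path at its strict descending ladder epochs, we get
\begin{align}
\cU_af(x)&=\int_{[0,x-a]}\hat f(x-z)\,U_-(dz),& \hat f(y)&=\int f(y+w)\,U(dw),\label{eq:green}\\
\cP_af(x)&=\int_{[0,x-a]}q(x-z)\,U_-(dz),& q(y)&=\E[f(y-H);\,H>y-a].\label{eq:exit}
\end{align}
Put also
\[
I_a(f)=\int_a^\infty\hat f(y)\,dy=\int_0^\infty f(a+y)\,U(y)\,dy .
\]

Let $\cM$ be the class of functions $f:\R\to[0,\infty)$ for which $e^{-x}f(x)$ is nonincreasing. For $f\in\cM$, $h>0$ and $y\le y'\le y+h$ we have
\begin{equation}\label{eq:cells}
\frac{e^{-2h}}h\int_{y+h}^{y+2h}f(z)\,dz\le f(y')\le\frac{e^{2h}}h\int_{y-h}^yf(z)\,dz .
\end{equation}
Summing over a grid of mesh $h\to0$ shows that a finite integrable function on $[a,\infty)$ with this monotonicity property is directly Riemann integrable (dRi).

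\begin{lemma}\label{lem:green}
Let $f\in\cM$.
\begin{itemize}
\item[i)] For $x\ge0$ we have $\cU_0f(x)\le C\int_{-1}^\infty(1+x\wedge y^+)f(y)\,dy$, where $C$ depends only on the law of $Y$.
\item[ii)] If $I_a(f)<\infty$, then $\cU_af$ is bounded on $[a,\infty)$. Under \eqref{as:walk}, moreover, $\cU_af(x)\to I_a(f)/\mu$ as $x\to\infty$.
\item[iii)] If \eqref{as:walk} holds, $\mu<\infty$ and $I_a(f)=\infty$, then $\cU_af(x)\to\infty$.
\item[iv)] If \eqref{as:walk} holds and $f(x)\le e^x$ for all $x$, then
\[
\lim_{x\to\infty}\cP_af(x)=\frac1\mu\int_0^\infty f(a-y)\,\P[H>y]\,dy .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:green}, for $x,y\ge0$ and $h>0$,
\begin{equation}\label{eq:kernel}
\cU_0\ind_{[y,y+h)}(x)=\int_{[0,x]}U\big([y-x+z,\,y-x+z+h)\big)\,U_-(dz).
\end{equation}
The integrand is at most $U(h)$ and vanishes for $z\le x-y-h$. For $h=1$ the integral is therefore at most $U(1)U_-(x\wedge(y+1))\le C(1+x\wedge y)$. Summing over integer $y\ge0$ and using \eqref{eq:cells} gives i).

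In ii), \eqref{eq:subadd} gives $I_{a-1}(f)\le U(1)\int_{a-1}^af(y)\,dy+(1+U(1))I_a(f)<\infty$. The function $e^{-y}\hat f(y)$ is nonincreasing. Hence $\hat f$ is finite and dRi on $[a,\infty)$. Boundedness follows from \eqref{eq:green} and \eqref{eq:subadd}, and the limit from the key renewal theorem. For iii), apply ii) to $f\ind_{(-\infty,n)}\in\cM$ and let $n\to\infty$.

In iv), the function $q$ of \eqref{eq:exit} is bounded on $[a,\infty)$, and $e^{-y}q(y)$ is nonincreasing. Moreover
\[
\int_a^\infty q(y)\,dy=\int_0^\infty f(a-y)\,\P[H>y]\,dy\le e^a .
\]
So $q$ is dRi and the key renewal theorem applies again.
\end{proof}

\begin{remark}\label{rem:U}
Let $H_+$ be the first weak ascending ladder height. If $\E Y<0$, then $H_+$ is defective and $U$ is bounded. If $\E Y=0$, then $U(x)\asymp x/\E[H_+\wedge x]$ by \cite[Lemma 1]{Eri}. By duality, $\P[H_+>y]=\int\P[Y>y+z]\,U_-(dz)$. Suppose in addition that $\mu<\infty$. By \eqref{eq:mu}, this is so when $\E(Y^-)^2<\infty$, and it is also so under \eqref{W} by Lemma \ref{lem:k} below. Then $U_-(z)\asymp1+z$, whence $\E[H_+\wedge x]\asymp\E[(1+Y^+)(Y^+\wedge x)]$ and
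\[
U(x)\asymp\frac{x}{\E[Y^+(Y^+\wedge x)]},\qquad x\ge1 .
\]
This gives the table in the introduction.
\end{remark}

We now put $R$ and $M$ into a common framework. Let $V(v)=-\a\log L(v)$. Vertices with $L(v)=0$ are omitted from all sums and products. Let $\rho(x)=r(x,B)$, where $r$ is a Borel function with values in $[0,1]$, nonincreasing in $x\in\R$. Write $\rho_v(x)=r(x,B(v))$ and define
\begin{equation}\label{eq:u}
u(x)=1-\E\prod_{v}\big(1-\rho_v(x+V(v))\big),\qquad D(x)=e^xu(x),\qquad G(x)=e^x\E[\rho(x)].
\end{equation}
Then $u$ is nonincreasing, $D,G\in\cM$, and both $D(x)$ and $G(x)$ are at most $e^x$. The two basic choices are
\begin{equation}\label{eq:choices}
\begin{aligned}
Z=R:&\quad \rho(x)=1-\exp(-Be^{-x/\a}),& u(x)&=1-\E\exp(-e^{-x/\a}R),\\
Z=M:&\quad \rho(x)=\ind_{[B>e^{x/\a}]},& u(x)&=\P[M>e^{x/\a}].
\end{aligned}
\end{equation}
In both cases
\begin{equation}\label{eq:tailu}
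\P[Z>t]\le(1-e^{-1})^{-1}\,t^{-\a}D(\a\log t).
\end{equation}
We put $\gamma=\Gamma(1-\a)$ if $Z=R$, and $\gamma=1$ if $Z=M$.

\begin{lemma}\label{lem:first}
For any $\rho$ and $x\ge0$ we have $D(x)\le1+\cU_0G(x)$.
\end{lemma}

\begin{proof}
Call $v$ good if $x+V(w)\ge0$ for $w=v$ and for all ancestors $w$ of $v$. The variable $1-\prod_v(1-\rho_v(x+V(v)))$ is at most the number of vertices that are not good but have a good parent, plus $\sum_{v\text{ good}}\rho_v(x+V(v))$. We use the many-to-one formula \cite[Theorem 1.1]{Shi},
\[
\E\Big[\sum_{|v|=n}f(V(v_1),\dots,V(v_n))\Big]=\E\big[e^{S_n}f(S_1,\dots,S_n)\big],
\]
where $f\ge0$ and $v_j$ is the ancestor of $v$ in generation $j$. The first term has mean $\E[e^{S_{\tau_0}};\tau_0<\infty]\le e^{-x}$. Since $B(v)$ is independent of the positions of $v$ and its ancestors, the second term has mean
\[
\sum_{n\ge0}\E\big[e^{S_n}e^{-(x+S_n)}G(x+S_n);\,n<\tau_0\big]=e^{-x}\,\cU_0G(x).\qedhere
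\]
\end{proof}

\begin{lemma}\label{lem:G}
For the choices \eqref{eq:choices}, $\int_\R G(y)\,dy=\gamma\E[B^\a]$, and $I_0(G)<\infty$ if and only if \eqref{B} holds. If $\E[B^\a]<\infty$, then uniformly in $x\ge0$
\begin{equation}\label{eq:Lambda}
\Lambda(x):=\int_0^\infty(x\wedge y)G(y)\,dy=\gamma\,\E\big[B^\a(x\wedge\a\log^+B)\big]+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=\a\log B$. Then $G(y)=\E[B^\a\omega(y-\xi);\,B>0]$, where $\omega(z)$ equals $e^z(1-\exp(-e^{-z/\a}))$ or $e^z\ind_{[z<0]}$, respectively. In both cases $\int\omega=\gamma$, $\omega(z)\le e^{-\eps|z|}$ for some $\eps>0$, and $\omega\ge c$ on $[-1,0)$. The first claim follows. So does \eqref{eq:Lambda}, because $|x\wedge(z+\xi)^+-x\wedge\xi^+|\le|z|$. Finally,
\[
I_0(G)=\E\Big[B^\a\int_\R\omega(z)U(z+\xi)\,dz;\,B>0\Big].
\]
By \eqref{eq:subadd} the inner integral is at most $CU(\xi^+)$. For $\xi\ge1$ it is at least $cU(\xi-1)\ge c'U(\xi)$. It remains to note that $U(\a x)\asymp U(x)$, again by \eqref{eq:subadd}.
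\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
If $\E[B^\a]<\infty$, then $G$ is integrable, and Lemmas \ref{lem:first} and \ref{lem:green} i) give $D(x)\le C(1+x^+)$. Under \eqref{B}, Lemmas \ref{lem:G}, \ref{lem:green} ii) and \ref{lem:first} show that $D$ is bounded. Now apply \eqref{eq:tailu}.
\end{proof}

\section{Asymptotics of the tail}\label{sec:3}

\subsection{A Poisson equation with two terms}\label{sec:31}
This subsection uses only \eqref{as:m}, and it applies to any $\rho$. Decomposing \eqref{eq:u} at the root gives
\begin{equation}\label{eq:fe}
u(x)=1-\E\Big[(1-\rho(x))\prod_{i=1}^N\big(1-u(x+V_i)\big)\Big].
\end{equation}
For a sequence $p_0,p_1,\dots$ in $[0,1]$ put $\Phi(p_0,p_1,\dots)=\sum_ip_i-1+\prod_i(1-p_i)$. If $\nu$ is the number of successes in independent trials with probabilities $p_i$, then $\Phi=\E(\nu-1)^+$. Hence $\Phi$ is nonnegative and nondecreasing in every argument. Define
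\begin{gather*}
K(x)=e^x\,\E\big[\Phi\big(\rho(x),u(x+V_1),u(x+V_2),\dots\big)\big],\\
\Sigma(x)=\sum_{i=1}^Nu(x+V_i),\qquad J(x)=e^x\,\E\big[\Sigma(x)\,(1\wedge\Sigma(x))\big].
\end{gather*}

\begin{lemma}\label{lem:poisson}
For every $x\in\R$,
\begin{equation}\label{eq:poisson}
D(x)+K(x)=\E[D(x+Y)]+G(x),
\end{equation}
and $J(x)\le\E[D(x+Y)]$. If $\E[D(x+Y)]$ is finite for all $x$, then $K,J\in\cM$. Moreover, for $0<\eta<1$,
\begin{gather}
e^x\,\E(\Sigma(x)-1)^+\le K(x)\le\eta\,G(x)+\tfrac2\eta J(x),\label{eq:Kbounds}\\
u(x)\ge\E\big[\Sigma(x)\,(1-1\wedge\Sigma(x))\big].\label{eq:ulower}
\end{gather}
\end{lemma}

\begin{proof}
By the definition of $Y$ we have $e^x\E[\Sigma(x)]=\E[D(x+Y)]$. This gives the bound on $J$ and, with \eqref{eq:fe}, equation \eqref{eq:poisson}. The functions $e^{-x}K(x)$ and $e^{-x}J(x)$ are nonincreasing because $\rho$ and $u$ are.

The lower bound in \eqref{eq:Kbounds} holds because $\Phi\ge0$ and $\Phi\ge\Sigma-1$. For the upper bound put $\Pi=\prod_{i=1}^N(1-u(x+V_i))$, so that $1-\Sigma\le\Pi\le e^{-\Sigma}$. Then
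\[
\Phi=(\Sigma-1+\Pi)+\rho\,(1-\Pi)\le\Sigma\,(1\wedge\Sigma)+\rho\,(1\wedge\Sigma).
\]
Considering separately $\Sigma\le\eta$ and $\Sigma>\eta$, we see that the last term is at most $\eta\rho+\eta^{-1}\Sigma(1\wedge\Sigma)$. Finally, $u(x)\ge\E[1-\Pi]\ge\E[1-e^{-\Sigma}]$, which implies \eqref{eq:ulower}.
\end{proof}

We will use optional stopping in the following form.

\begin{lemma}\label{lem:stop}
Let $f,g,h\ge0$ be Borel functions with $f(x)+h(x)\ge\E[f(x+Y)]+g(x)$ for $x\ge a$. Then
\[
f+\cU_ah\ge\cP_af+\cU_ag\qquad\text{on }[a,\infty).
\]
If the hypothesis holds with equality, $f$ is bounded and $\tau<\infty$ a.s., then the conclusion holds with equality.
\end{lemma}

\begin{proof}
Induction on $n$ gives
\[
f(x)+\E\sum_{j<n\wedge\tau_a}h(x+S_j)\ge\E[f(x+S_{n\wedge\tau_a})]+\E\sum_{j<n\wedge\tau_a}g(x+S_j),
\]
with equality in the second case. Let $n\to\infty$. Use monotone convergence for the sums, and Fatou's lemma or dominated convergence for the remaining term.
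\end{proof}

By \eqref{eq:poisson} and \eqref{eq:Kbounds}, $D(x)+\frac2\eta J(x)\ge\E[D(x+Y)]+(1-\eta)G(x)$. The lemma therefore yields a lower bound that matches Lemma \ref{lem:first}:
\begin{equation}\label{eq:lowerG}
D(x)+\tfrac2\eta\,\cU_0J(x)\ge(1-\eta)\,\cU_0G(x),\qquad x\ge0,\quad 0<\eta<1 .
\end{equation}

\subsection{Some properties of condition (W)}
For the rest of Section \ref{sec:3} we assume \eqref{as:walk}, and $\rho$ is one of the choices \eqref{eq:choices}. Put
\[
k(x)=\E\big[W\,(1\wedge e^{-x}W)\big].
\]
This function is bounded and nonincreasing, so it belongs to $\cM$.

\begin{lemma}\label{lem:k}
If \eqref{W} holds, then $\mu<\infty$, $I_0(k)<\infty$, and $I_r(k)\downarrow0$ as $r\uparrow\infty$. Conversely, \eqref{W} holds if for some $c>0$
\begin{equation}\label{eq:conv}
\int_0^\infty\E(cW-e^y)^+\,U(y)\,dy<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=\log^+W$. By \eqref{eq:subadd},
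\[
\int_0^\infty(1\wedge e^{\lambda-y})\,U(y)\,dy\le\lambda U(\lambda)+\int_0^\infty e^{-y}\big(U(\lambda)+U(y)\big)dy\le C(1+\lambda)U(\lambda).
\]
Hence \eqref{W} gives $I_0(k)<\infty$, and then $I_r(k)\downarrow0$ by dominated convergence. Next,
\begin{equation}\label{eq:Yneg}
\P[Y<-y]=\E\Big[\sum_{i=1}^NA_i^\a\ind_{[A_i^\a>e^y]}\Big]\le\E[W;\,W>e^y]\le k(y).
\end{equation}
So $\mu\le I_0(k)<\infty$ by \eqref{eq:mu}.

For the converse, suppose that $W\ge1\vee4c^{-2}$. Then $cW-e^y\ge cW/2$ for $y\le\lambda/2$. Also $\int_0^{\lambda/2}U(y)\,dy\ge\frac\lambda4U(\frac\lambda4)\ge\frac1{16}\lambda U(\lambda)$. Thus \eqref{eq:conv} implies \eqref{W}.
\end{proof}

\subsection{Convergence}

\begin{prop}\label{prop:limit}
Under \eqref{B}, the limit $D_\infty=\lim_{x\to\infty}D(x)$ exists and is finite. If $\mu=\infty$, then $D_\infty=0$. If $\mu<\infty$, then $I_0(K)<\infty$ and
\[
D_\infty=\frac1\mu\Big(\int_0^\infty D(-y)\,\P[H>y]\,dy+I_0(G)-I_0(K)\Big).
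\]
\end{prop}

\begin{proof}
We saw in the proof of Proposition \ref{prop:upper} that $D$ is bounded. Hence $K\in\cM$, and Lemma \ref{lem:stop} applied to \eqref{eq:poisson} gives
\[
D(x)+\cU_0K(x)=\cP_0D(x)+\cU_0G(x),\qquad x\ge0 .
\]
By Lemma \ref{lem:green} ii) and iv), the right side has a finite limit, which is $0$ if $\mu=\infty$. Both terms on the left are nonnegative, so the case $\mu=\infty$ is settled. If $\mu<\infty$, then $\cU_0K(x)$ stays bounded as $x\to\infty$. Lemma \ref{lem:green} iii) forces $I_0(K)<\infty$, and then $\cU_0K(x)\to I_0(K)/\mu$ by part ii).
\end{proof}

To pass from $D$ to the tail we use the following fact. If $\ell$ is slowly varying, then
\begin{equation}\label{eq:taub}
D(\a\log t)\sim\gamma\,\ell(t)\quad\Longrightarrow\quad t^\a\P[Z>t]\sim\ell(t).
\end{equation}
For $Z=M$ this is trivial. For $Z=R$ we have $D(\a\log t)=t^\a(1-\E e^{-R/t})$, and \eqref{eq:taub} is the Tauberian theorem \cite[Chapter XIII.5]{Feller}. Using \eqref{eq:tailu} when $D_\infty=0$, we conclude that under \eqref{B}
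\begin{equation}\label{eq:Cplus}
C_+=\lim_{t\to\infty}t^\a\P[Z>t]=D_\infty/\gamma .
\end{equation}

\subsection{A criterion for positivity}
The next lemma carries a lower bound for $D$ from a single point to infinity. Its constants do not depend on $B$, which will matter in Section \ref{sec:35}.

\begin{lemma}\label{lem:lower}
Assume \eqref{W}. There are constants $c_0,r_0>0$, depending only on $\a$ and the law of $(A_i)$, with the following property. If $\theta=\sup_\R D<\infty$, then
\[
\liminf_{x\to\infty}D(x)\ge c_0D(a)\qquad\text{for every }a\ge r_0+\log\theta .
\]
\end{lemma}

\begin{proof}
Put $\delta=D(a)$, $\wt D=D\wedge\delta\in\cM$ and $k_\theta(x)=k(x-\log\theta)$. Since $\Sigma(x)\le\theta e^{-x}W$, inequality \eqref{eq:ulower} gives
\[
D(x)\ge\E\Big[\sum_{i=1}^NA_i^\a\,\wt D(x+V_i)\,\big(1-1\wedge\theta e^{-x}W\big)\Big]\ge\E[\wt D(x+Y)]-\delta k_\theta(x).
\]
The right side is at most $\delta$, so we may replace $D$ by $\wt D$ on the left. Lemma \ref{lem:stop} then yields
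\[
\wt D(x)+\delta\,\cU_ak_\theta(x)\ge\cP_a\wt D(x),\qquad x\ge a .
\]
Since $u$ is nonincreasing, $\wt D(a-y)\ge\delta e^{-y}$ for $y\ge0$. Put $b=\int_0^\infty e^{-y}\P[H>y]\,dy>0$. By Lemma \ref{lem:k} we have $\mu<\infty$, and we can choose $r_0>0$ with $I_{r_0}(k)\le b/2$. Then $I_a(k_\theta)=I_{a-\log\theta}(k)\le b/2$. Lemma \ref{lem:green} ii) and iv) give
\[
\liminf_{x\to\infty}\wt D(x)\ge\frac\delta\mu\big(b-I_a(k_\theta)\big)\ge\frac b{2\mu}\,\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} a)]
In view of Proposition \ref{prop:upper} and \eqref{eq:Cplus}, it remains to show that $D_\infty>0$ if and only if \eqref{W} holds.

\medskip
{\bf Step 1.} We check that $u>0$ everywhere. For sufficiently negative $x$ we have $u(x)\ge\E[\rho(x)]>0$. Since $\P[Y<0]>0$, there is $\eps>0$ such that the event $\{V_i\le-\eps\text{ for some }i\}$ has probability $p>0$. By \eqref{eq:fe}, $u(x)\ge p\,u(x-\eps)$ for all $x$, and the claim follows.

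\medskip
{\bf Step 2.} Assume \eqref{W}. As $D$ is bounded, Lemma \ref{lem:lower} with a large $a$ gives $D_\infty\ge c_0D(a)>0$.

\medskip
{\bf Step 3.} Assume $D_\infty>0$. By Proposition \ref{prop:limit}, $\mu<\infty$ and $I_0(K)<\infty$. Since $u$ is nonincreasing, there is $c>0$ with $u(x)\ge c\,(1\wedge e^{-x})$ for all $x\in\R$. Therefore
\[
e^y\Sigma(y)\ge c\sum_{i=1}^N(e^y\wedge A_i^\a)\ge cW-c\sum_{i=1}^NA_i^\a\ind_{[A_i^\a>e^y]} .
\]
The lower bound in \eqref{eq:Kbounds} and the equality in \eqref{eq:Yneg} now give
\[
\E(cW-e^y)^+\le K(y)+c\,\P[Y<-y].
\]
Integrate against $U(y)\,dy$ and use \eqref{eq:mu}. The integral in \eqref{eq:conv} is at most $I_0(K)+c\mu<\infty$, so \eqref{W} holds by Lemma \ref{lem:k}.
\end{proof}

\subsection{Necessity of condition (B)}\label{sec:35}

\begin{proof}[Proof of Theorem \ref{thm:main} b)]
There is nothing to prove if $\P[Z=\infty]>0$. So we may assume that $u(x)\to0$ as $x\to\infty$.

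\medskip
{\bf Step 1.} We show that $D$ is unbounded. Suppose that $D\le\theta$ for some $\theta\ge1$. Then $\Sigma(x)\le\theta e^{-x}W$, so $J\le\theta^2k$. By Lemmas \ref{lem:k} and \ref{lem:green} ii), $\cU_0J$ is bounded. By \eqref{eq:lowerG}, so is $\cU_0G$. Since $\mu<\infty$, Lemma \ref{lem:green} iii) gives $I_0(G)<\infty$. By Lemma \ref{lem:G} this means that \eqref{B} holds, contrary to our assumption.

\medskip
{\bf Step 2.} Let $Z_n$, $u_n$ and $D_n$ be defined with $B\wedge n$ in place of $B$. Then $Z_n\uparrow Z$ and $D_n\uparrow D$ pointwise. Condition \eqref{B} holds for $B\wedge n$, so $\theta_n=\sup D_n$ is finite. By Step 1, $\theta_n\to\infty$. Choose $a_n$ with $D_n(a_n)\ge\theta_n/2$. Then $e^{a_n}\ge\theta_n/2$, so $a_n\to\infty$, and
\[
\theta_ne^{-a_n}\le2u_n(a_n)\le2u(a_n)\to0 .
\]
Hence $a_n\ge r_0+\log\theta_n$ for large $n$. By Lemma \ref{lem:lower} and \eqref{eq:Cplus},
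\[
\liminf_{t\to\infty}t^\a\P[Z>t]\ge\lim_{t\to\infty}t^\a\P[Z_n>t]\ge\frac{c_0\theta_n}{2\gamma}.
\]
Letting $n\to\infty$ completes the proof.
\end{proof}

\begin{remark}\label{rem:both}
A power tail alone does not imply \eqref{W}. Take any $(A_i)$ satisfying \eqref{as:m} and \eqref{as:walk}. Let $B$ be independent of $(A_i)$, with
\[
\P[B\le t]=e^{-s}/\E[e^{-sW}],\qquad s=t^{-\a}.
\]
This is a distribution function because $\E[We^{-sW}]\le\E[e^{-sW}]$. Also $B\not\equiv0$, because $\P[W>1]>0$. The function $w(x)=1-\exp(-e^{-x})$ solves \eqref{eq:fe} for $Z=M$, and iteration shows that $u\le w$. Subtracting the two equations, we find that $\Delta(x)=e^x(w(x)-u(x))$ satisfies $\Delta(x)\le\E[\Delta(x+Y)]$ and $0\le\Delta(x)\le1\wedge e^x$. Optional stopping gives $\Delta(x)\le\cP_a\Delta(x)\le e^a$ for all $a\le x$, so $\Delta=0$. Thus $\P[M\le t]=\exp(-t^{-\a})$, whether or not \eqref{W} holds.
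\end{remark}

\section{The case of finite variance}\label{sec:4}

In this section we assume \eqref{as:m} and \eqref{as:bdry}. Then $\mu=\E H$ and $\mu_+=\E H_+$ are finite and $\mu\mu_+=\sigma^2/2$; see \cite[Chapter XVIII.5]{Feller}.

\subsection{An estimate of the function $J$}
Put $\wt W=\sum_{i=1}^NA_i^\a V_i^+$ and
\[
\chi(y)=\E\Big[\big(W+\wt W/y\big)\big(1\wedge e^{-y/2}(W+\wt W)\big)\Big],\qquad y\ge1 .
\]

\begin{lemma}\label{lem:J}
We have $\int_1^\infty y\chi(y)\,dy<\infty$. Let $\rho$ be arbitrary, and suppose that $D(x)\le F(x^+)$ on $\R$, where $F$ is positive, nondecreasing and concave on $[0,\infty)$. Then $J\in\cM$ and
\[
J(y)\le C\ \text{ for }y\le1,\qquad J(y)\le CF(y)\chi(y)\ \text{ for }y\ge1,
\]
where $C$ depends only on $F(1)$ and the law of $Y$.
\end{lemma}

\begin{proof}
On $\{W>0\}$ put $Q=\wt W/W$ and $T=\log^+W+Q$, and put $Q=T=0$ elsewhere. By the Cauchy--Schwarz inequality, $WQ^2\le\sum_iA_i^\a V_i^2$. Hence $\E[WQ^2]\le\sigma^2$, and \eqref{as:bdry} gives $\E[WT^2]<\infty$. Since $W+\wt W\le e^T$ and $Q\le T$,
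\[
\int_1^\infty y\chi(y)\,dy\le\E\Big[W\int_1^\infty(y+T)\big(1\wedge e^{T-y/2}\big)dy\Big]\le C\,\E[W(1+T)^2]<\infty .
\]

By concavity, $F(x)\le F(1)(1+x)$. So $J(y)\le\E[D(y+Y)]\le F(1)(1+y^++\E Y^+)$. This shows that $J\in\cM$ and proves the bound for $y\le1$. For $y\ge1$, concavity gives $F((y+V_i)^+)\le F(y)(1+V_i^+/y)$. Therefore
\[
\Sigma(y)\le e^{-y}F(y)\big(W+\wt W/y\big)\le2F(1)\,e^{-y/2}(W+\wt W).
\]
Use the first of these bounds for the factor $\Sigma(y)$ in $J(y)$, and the second for the factor $1\wedge\Sigma(y)$.
\end{proof}

\subsection{The criterion for existence}

\begin{proof}[Proof of Theorem \ref{thm:exist} b)]
Sufficiency is part a). For necessity, suppose that $R<\infty$ a.s., while $\a\ge1$ or $\E[B^\a]=\infty$. Take $\rho(x)=1-\exp(-Be^{-x/\a})$. Then $\int_0^\infty G(y)\,dy=\infty$. Indeed, for $\a<1$ this follows from Lemma \ref{lem:G} and $G(y)\le e^y$. For $\a\ge1$, concavity gives $G(y)\ge\E[1-e^{-B}]>0$ for all $y\ge0$.

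Put $\eps_n=1/\int_0^nG(y)\,dy$, so that $\eps_n\to0$. Consider only $n$ with $\eps_n\le1$. Let $u_n,D_n,G_n,J_n$ correspond to the function $\eps_n\,\rho\,\ind_{(-\infty,n)}$ in place of $\rho$. Then $\int_0^\infty G_n=1$ and $\int_{-1}^0G_n\le1$. By Lemmas \ref{lem:first} and \ref{lem:green} i),
\[
D_n(x)\le C(1+x^+)\qquad\text{uniformly in }n .
\]
On the other hand, $u_n(x)\le\E[1\wedge\eps_ne^{-x/\a}R]\to0$ for every $x$, because $R$ is finite. By dominated convergence, $J_n(y)\le\E[D_n(y+Y)]\to0$ for every $y$. Lemma \ref{lem:J} provides a majorant of $J_n$ that is integrable on $[-1,\infty)$ and independent of $n$. Hence $\int_{-1}^\infty J_n\to0$, and $\cU_0J_n(0)\to0$ by Lemma \ref{lem:green} i). Now \eqref{eq:lowerG} with $\eta=1/2$ gives
\[
\int G_n\,dU=\cU_0G_n(0)\le2D_n(0)+8\,\cU_0J_n(0)\longrightarrow0 .
\]

Since $\mu_+<\infty$, the renewal theorem, arithmetic or not, provides $h,c>0$ such that $U([y,y+h))\ge c$ for all $y\ge0$. By \eqref{eq:cells},
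\[
\int G_n\,dU\ge\frac{ce^{-2h}}h\int_h^\infty G_n(y)\,dy\longrightarrow\frac{ce^{-2h}}h>0 .
\]
This is a contradiction.
\end{proof}

\subsection{The tail for heavy $B$}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
Let $\rho$ be as in \eqref{eq:choices}. By Lemma \ref{lem:G}, $G$ is integrable, and the function $\Lambda$ of \eqref{eq:Lambda} is concave and increases to infinity.

\medskip
{\bf Step 1.} We show that, for fixed $h>0$,
\begin{equation}\label{eq:kernelasym}
\cU_0\ind_{[y,y+h)}(x)\sim\frac{2h}{\sigma^2}\,(x\wedge y)\qquad\text{as }x\wedge y\to\infty .
\end{equation}
Put $w=y-x+z$ in \eqref{eq:kernel}. The integrand $U([w,w+h))$ is bounded and vanishes for $w\le-h$. By Blackwell's theorem it tends to $h/\mu_+$ as $w\to\infty$. By \eqref{eq:subadd}, any bounded range of $w$ contributes $O(1)$. The set of $z\in[0,x]$ with $w\ge0$ is an interval of length $x\wedge y$. By Blackwell's theorem and \eqref{eq:subadd}, its $U_-$-measure is asymptotic to $(x\wedge y)/\mu$, uniformly in its position. Since $\mu\mu_+=\sigma^2/2$, we obtain \eqref{eq:kernelasym}.

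\medskip
{\bf Step 2.} We show that
\begin{equation}\label{eq:UG}
\cU_0G(x)\sim\frac2{\sigma^2}\,\Lambda(x).
\end{equation}
Fix $h>0$ and $0<\eta<1$, and split $[0,\infty)$ into the cells $[jh,(j+1)h)$. By \eqref{eq:kernel}, any finite number of cells contributes $O(1)$ to $\cU_0G(x)$. Hence \eqref{eq:kernelasym} and \eqref{eq:cells} give, as $x\to\infty$,
\begin{align*}
\cU_0G(x)&\le\frac{2(1+\eta)e^{2h}}{\sigma^2}\sum_{j\ge1}(x\wedge jh)\int_{(j-1)h}^{jh}G(y)\,dy+O(1),\\
\cU_0G(x)&\ge\frac{2(1-\eta)e^{-2h}}{\sigma^2}\sum_{j\ge1}(x\wedge jh)\int_{(j+1)h}^{(j+2)h}G(y)\,dy-O(1).
\end{align*}
Both sums equal $\Lambda(x)+O(1)$, because $G$ is integrable. Divide by $\Lambda(x)$, let $x\to\infty$, and then let $h,\eta\to0$. This proves \eqref{eq:UG}.

\medskip
{\bf Step 3.} By Lemmas \ref{lem:first} and \ref{lem:green} i), $D(x)\le F(x^+)$ with $F=C(1+\Lambda)$. Lemmas \ref{lem:J} and \ref{lem:green} i) then give, for $x\ge1$,
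\[
\frac{\cU_0J(x)}{F(x)}\le\frac C{F(x)}+C\int_1^\infty\frac{(x\wedge y)F(y)}{F(x)}\,\chi(y)\,dy .
\]
Since $F$ is nondecreasing and $F(y)/y$ is nonincreasing, the fraction under the integral is at most $y$. For fixed $y$ it tends to $0$ as $x\to\infty$. By dominated convergence, $\cU_0J(x)=o(\Lambda(x))$. Combining Lemma \ref{lem:first}, \eqref{eq:lowerG} and \eqref{eq:UG}, and letting $\eta\to0$, we get $D(x)\sim2\Lambda(x)/\sigma^2$. In view of \eqref{eq:Lambda}, this means that
\[
D(\a\log t)\sim\gamma\,\ell(t),\qquad\text{where }\ \ell(t)=\frac{2\a}{\sigma^2}\,\E\big[B^\a\log^+(B\wedge t)\big].
\]
The function $\ell$ is slowly varying, since $\ell(t)\to\infty$ and $|\ell(\lambda t)-\ell(t)|\le C|\log\lambda|$ for all $\lambda>0$. The theorem now follows from \eqref{eq:taub}.
\end{proof}

\end{document}
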